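\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\A{\mathcal A}
\newcommand\h{\mathcal H}
\newcommand\Ha{\widetilde{\mathcal H}}
\newcommand\Sy{\mathcal S}
\newcommand\kk{\Bbbk}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\ep{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\br[1]{\langle#1\rangle}
\newcommand\im{\operatorname{Im}}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\begin{document}

\title[Cyclic generators in classical types]
{Cyclic generators for affine Hecke algebras of classical types
with arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Affine Hecke algebras, fusion procedure, roots of unity.}

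\begin{abstract}
We construct, by a fusion procedure, a cyclic generator for every
irreducible module of the affine Hecke algebra of $GL_n$, over any
algebraically closed field and for any parameter $q\neq0,1$.
In characteristic other than $2$ we do the same for the three-parameter
algebra of type $C$ and for the algebra of type $D$, with no restriction
on the eigenvalues. The theorems of Guizzi, Nazarov and Papi for $GL_n$
and generic $q$ are recovered as a special case.
\end{abstract}

\maketitle

\section*{Introduction}

Take a split classical group over a non-Archimedean local field.
Its irreducible smooth representations with non-zero Iwahori-fixed vectors
correspond to the irreducible modules of an \textit{affine Hecke algebra}
$\Ha_n$. This algebra is built from a finite Hecke algebra $\h_n$ and from
the algebra $\A_n$ of Laurent polynomials in $X_1,\ldots,X_n$.
Its presentation makes sense over any field and for any values of the
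parameters. Roots of unity and positive characteristic occur in the modular
representation theory of the group.

A character $\chi$ of $\A_n$ induces an $\Ha_n$-module $I_\chi$ on the
space $\h_n$. Every irreducible $\Ha_n$-module can be presented as
$\h_nE$ for some pair $(E,\chi)$ where
\begin{enumerate}
\item[(i)] the element $E\in\h_n$ is a weight vector for $\A_n$ in $I_\chi$;
\item[(ii)] the submodule $\h_nE$ of $I_\chi$ is irreducible.
\end{enumerate}
The problem is to write the elements $E$ down.

For $GL_n$ and generic $q$, a solution was proposed by Cherednik \cite{C}
and established by Guizzi, Nazarov and Papi \cite{GNP}.
A multisegment of Zelevinsky \cite{Z} is arranged into a
\textit{Cherednik diagram} $\la$. A product $\ph_0$ of Yang--Baxter factors
is multiplied by a scalar function $\delta_\la$ and restricted to a subspace
$\mathcal F_\la$. By \cite[Theorem 1.5]{GNP} the result is regular and
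non-zero at the point given by the contents of $\la$.
By \cite[Theorem 1.9]{GNP} its value generates an irreducible module.
The proof of irreducibility passes through quantum affine algebras, and
$q$ has to be of infinite order.

Here we solve the problem for every $q\neq0,1$, and for the other classical
types as well. Our main result is Theorem \ref{main}. For $GL_n$ it says
that the consecutive leading coefficient of $\ph_0$ at \textit{any} point
generates an irreducible module, and that all irreducible modules arise
in this way. In type $C$ this statement is false, because of the
eigenvalues $\pm1$. We show that it becomes true after one modification:
at such an eigenvalue, an explicit scalar function has to be added to the
corresponding factor of $\ph_0$ or subtracted from it. The two extra
parameters in type $C$ are arbitrary, so the Iwahori--Hecke algebras of
both $Sp_{2n}$ and $SO_{2n+1}$ are included. Type $D$ is treated in
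Corollary \ref{typeD}.

Our second result, Theorem \ref{rows}, contains the two theorems of
\cite{GNP} and is proved independently of them. It gives irreducibility for
rows in arbitrary positions and in arbitrary order, provided that they are
shorter than the multiplicative order of $q$. This bound is sharp.

Let us say what is due to others. Evaluating the variables one at a time, and
comparing the fusion function with a resolvent, are ideas of Molev \cite{Mo}.
They were carried over to semisimple finite and cyclotomic Hecke algebras in
\cite{IMO,OP}. For $GL_n$, the irreducibility of the socle after inducing by
one letter, and the role of the Jordan blocks of $X_n$, are known from
\cite{G,GV,Kl}. Kang, Kashiwara, Kim and Oh \cite{KKKO} proved, for quiver
Hecke and quantum affine algebras, that a renormalized $R$-matrix between two
simple modules has simple image if one of them is real. The irreducibility in
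Theorem \ref{rows} is an adaptation of their argument. For complex
representations of $p$-adic $GL_n$, such socles and pole orders have been
computed in great generality; see \cite{LM,Dr}.

The main novelty therefore lies in type $C$. There Kato \cite{Ka} gave a
geometric classification over $\mathbb C$ under conditions on the parameters,
and Daugherty and Ram \cite{DR} constructed modules with a semisimple action
of $\A_n$. The branching results of Miemietz \cite{Mi} and of Varagnolo and
Vasserot \cite{VV} impose restrictions on the eigenvalues. For $p$-adic
classical groups our eigenvalues $\pm1$ correspond to self-dual cuspidal
representations. It is known that inducing from these can produce a reducible
socle, and they need a separate treatment \cite{J,AM}. In the related setting
of the affine Brauer category, arbitrary spectra have recently been handled in
\cite{BSW}. Our Proposition \ref{socle} describes the socle for every
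irreducible inducing module, every eigenvalue and all parameters. We have not
found this in the literature. Its operators $K\pm\nu$ are modelled on the
Knapp--Stein projections, but we have no unitarity, and $K$ may be nilpotent.

For $GL_n$ the orders of all poles met in Theorem \ref{main} are given by a
combinatorial rule; see Corollary \ref{rule}. In type $C$ we express these
orders through Jordan blocks, but do not give a combinatorial rule. Nor do we
extend the product formula with three-term factors from \cite{GNP}.

Section 1 contains the definitions and the statements of the two theorems.
They are proved in Sections 2 and 3 respectively.

\section{Fusion procedure}

\subsection{Hecke algebras}
Fix an algebraically closed field $\kk$ and $q\in\kk\setminus\{0,1\}$.
Let $e$ be the multiplicative order of $q$, so that $2\le e\le\infty$.
In \textit{type} $A$, the algebra $\Ha_n$ has generators $T_1,\ldots,T_{n-1}$
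satisfying the braid relations, and commuting invertible generators
$X_1,\ldots,X_n$, such that
\begin{equation}\label{relA}
(T_k-q)(T_k+1)=0,\quad T_kX_kT_k=qX_{k+1},\quad
T_kX_i=X_iT_k\ \ (i\neq k,k+1).
\end{equation}
In \textit{type} $C$ we always assume that $\operatorname{char}\kk\neq2$.
We fix any $q_0\in\kk^\times$ and $u\in\kk$, and add a generator $T_0$.
It commutes with $T_k$ and $X_k$ for $k\ge2$, and
\begin{gather*}
T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad (T_0-q_0)(T_0+1)=0,\\
X_1T_0-T_0X_1^{-1}=(q_0-1)X_1+u.
\end{gather*}
In both types $\h_n$ is the subalgebra generated by the $T_k$, and
$\Ha_0=\kk$.

The Weyl group acts on $\A_n$: the reflection $s_k$ with $k\ge1$ exchanges
$X_k$ and $X_{k+1}$, and $s_0$ inverts $X_1$. We use the following standard
facts; see \cite[Section 3]{L}. The algebra $\Ha_n$ is free over $\A_n$ on
either side, with the basis $T_w$ indexed by the Weyl group. Its irreducible
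modules are finite-dimensional. For $g\in\A_n$,
\begin{equation}\label{tri}
g\,T_w\in T_w\,w^{-1}(g)+\sum_{\ell(y)<\ell(w)}T_y\,\A_n .
\end{equation}

We write a character $\chi$ of $\A_n$ as the sequence of its values on
$X_1,\ldots,X_n$. A non-zero vector on which $\A_n$ acts through $\chi$ has
\textit{weight} $\chi$. If $v$ is a weight vector then $\h_nv=\Ha_nv$.
We identify $I_\chi=\Ha_n\otimes_{\A_n}\chi$ with $\h_n$.

In type $A$ let $H\mapsto H^{(m)}$ be the shift $T_k\mapsto T_{k+m}$.
For $H\in\h_{n-1}$ define $H^\sharp\in\h_n$ as $H^{(1)}$ in type $A$, and
as $H$ in type $C$.

\subsection{The function $\ph_0$ and cyclic generators}
Put
$$
\br{x}=\frac{1-q}{1-x}\,,\qquad \br{x}_0=\frac{1-q_0-ux}{1-x^2}\,.
$$
We have $\br x+\br{1/x}=1-q$ and $\br x_0+\br{1/x}_0=1-q_0$. Hence
\begin{equation}\label{unit}
(T_k+\br x)(T_k+\br{1/x})=(q+\br x)(q+\br{1/x})
\end{equation}
for $k\ge1$, and the same holds with $T_0$, $q_0$, $\br x_0$ in place of
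$T_k$, $q$, $\br x$. The right hand side of \eqref{unit} equals
$$
\mu(x)=(1-qx)(q-x)/(1-x)^2 .
$$
Define a rational function $\psi_k(x_1,\ldots,x_k)$ with values in $\h_k$.
In type $A$ it is
\begin{equation}\label{psi}
(T_{k-1}+\br{x_k/x_{k-1}})\cdots(T_1+\br{x_k/x_1}).
\end{equation}
In type $C$ it is the product \eqref{psi} multiplied on the right by
$$
(T_0+\br{x_k}_0)\,(T_1+\br{x_1x_k})\cdots(T_{k-1}+\br{x_{k-1}x_k}).
$$
The fusion function is given by the recursion
$$
\ph_0(x_1,\ldots,x_n)=\psi_n(x_1,\ldots,x_n)\,\ph_0(x_1,\ldots,x_{n-1})^\sharp,
$$
starting from $1$ for $n=0$. Let $\gamma_k$ be the scalar function obtained
from $\psi_k$ by replacing $T_0$ with $q_0$ and the other $T_i$ with $q$.
Thus in type $C$
$$
\gamma_k=\frac{1-ux_k-q_0x_k^2}{1-x_k^2}\,\prod_{i<k}
\frac{(1-qx_k/x_i)(1-qx_ix_k)}{(1-x_k/x_i)(1-x_ix_k)}\,.
$$

\begin{definition}
A letter is an element $a\in\kk^\times$. It is self-dual if we are in
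type $C$ and $a^2=1$. A signed word is a sequence of letters $a_1,\ldots,a_n$
together with numbers $\ep_1,\ldots,\ep_n$, where $\ep_k=\pm1$ if $a_k$ is
self-dual and $\ep_k=0$ otherwise.
\end{definition}

To a signed word we attach elements $E_k\in\h_k$, starting with $E_0=1$.
If $E_{k-1}=0$, put $E_k=0$. Otherwise let $p_k\ge0$ be the order of the
pole of $\psi_k(a_1,\ldots,a_{k-1},z)\,E_{k-1}^\sharp$ at $z=a_k$, and put
\begin{equation}\label{E}
E_k=(z-a_k)^{p_k}\,(\psi_k+\ep_k\gamma_k)(a_1,\ldots,a_{k-1},z)\,
E_{k-1}^\sharp\,\Big|_{z=a_k}.
\end{equation}
Let $\chi=(a_n,\ldots,a_1)$ in type $A$, and
$\chi=(a_1^{-1},\ldots,a_n^{-1})$ in type $C$.

\begin{theorem}\label{main}
{\bf(a)} Suppose that $E_{k-1}\neq0$. Then the function in \eqref{E} is regular
at $z=a_k$. If $a_k$ is not self-dual then $E_k\neq0$. If $a_k$ is self-dual
then $E_k\neq0$ for at least one of the two signs $\ep_k$.

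\noindent{\bf(b)} If $E_n\neq0$, then $E_n$ has weight $(a_1,\ldots,a_n)$ in
$I_\chi$, and $\h_nE_n$ is an irreducible $\Ha_n$-submodule of $I_\chi$.

\noindent{\bf(c)} Every irreducible $\Ha_n$-module is equivalent to one of these
submodules.

\noindent{\bf(d)} Suppose that $E_{k-1}\neq0$. Let $d_k$ be the multiplicity
of $a_k$ as a root of the minimal polynomial of $X_{k-1}$ on $\h_{k-1}E_{k-1}$,
with $d_1=0$. Then $p_k=d_k+1$ if $a_k$ is self-dual and
$\gamma_k(a_1,\ldots,a_{k-1},z)$ has a pole of order greater than $d_k$ at
$a_k$. In all other cases $p_k=d_k$.
\end{theorem}

For example, take type $C$ with $q_0=q\neq-1$ and $u=q-1$, so that
$\br x_0=\br x$. For the word $(q,1)$ we get $E_1=T_0+1$ and $p_2=0$.
The values of $\psi_2(q,z)$ and $\gamma_2(q,z)$ at $z=1$ are
$$
(T_1-q)\,T_0\,(T_1+1)-q\,(2T_1+1-q)\qquad\text{and}\qquad-q\,(q+1).
$$
The signs $\ep_2=1$ and $\ep_2=-1$ give respectively the elements
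$$
\bigl((T_1-q)T_0-2q\bigr)(T_1+1)(T_0+1)\quad\text{and}\quad
(T_1-q)(T_0T_1-q)(T_0+1).
$$
They generate modules of dimensions $3$ and $1$. Without the term $\gamma_2$
we would get the direct sum of these two modules.

\subsection{Diagrams}
In this subsection we are in type $A$. A \textit{row} of length $m\le e$ is a
sequence of letters $(a,aq,\ldots,aq^{m-1})$. A \textit{diagram} is any
sequence $\la=(\la_1,\ldots,\la_r)$ of rows. Reading the rows one after
another gives a word $(a_1,\ldots,a_n)$. The subspace
$\mathcal F_\la\subset\kk^n$ is cut out by the equations $x_{k+1}=qx_k$ for
all $k$ and $k+1$ in one row. Its coordinates $z_1,\ldots,z_r$ are the
variables $x_k$ standing first in the rows.

The \textit{leading coefficient} of a function at a point is the first
non-zero coefficient of its Laurent series. Restrict $\ph_0$ to
$\mathcal F_\la$. Take its leading coefficient in $z_1$ at the first letter
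of $\la_1$, then in $z_2$ at the first letter of $\la_2$, and so on.
Call the result $E_\la$. If all rows have length one, then $E_\la$ is the
element $E_n$ of \eqref{E}.

\begin{definition}
A row $\rho$ overlaps a row $\rho'$ if a non-empty final part of $\rho$
is an initial part of $\rho'$. A diagram is ordered if, for $i<j$, the row
$\la_i$ overlaps $\la_j$ only when $\la_i=\la_{i+1}=\cdots=\la_j$.
\end{definition}

Let $\delta_\la$ be the product of $1-z_j/z_i$ over all $i<j$ with
$\la_i=\la_j$.

\begin{theorem}\label{rows}
{\bf(a)} If all rows of $\la$ have length less than $e$, then $E_\la$ has weight
$(a_1,\ldots,a_n)$ in $I_\chi$, and the $\Ha_n$-module $V_\la=\h_nE_\la$
is irreducible.

\noindent{\bf(b)} If in addition $\la$ is ordered, then
$(\delta_\la\ph_0)|_{\mathcal F_\la}$ is regular at $(a_1,\ldots,a_n)$ as a
function of all $r$ variables. Its value there is a non-zero multiple
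of $E_\la$.

\noindent{\bf(c)} If $e<\infty$ and $\la$ consists of two equal rows of
length $e$, then $V_\la$ is reducible.
\end{theorem}

Let $e=\infty$. Take a Cherednik diagram in the sense of \cite{GNP}, and
replace each box of content $c$ by the letter $q^c$. The last contents of the
rows weakly decrease, and where they are equal the first contents weakly
decrease. Hence the diagram is ordered. Its equal rows are the parallel rows
of \cite{GNP}. So (b) and (a) give Theorems 1.5 and 1.9 of \cite{GNP}.

For a general diagram the variables cannot be evaluated simultaneously.
Indeed, on the plane $x_1=x_3$ the function $(1-x_3/x_1)\ph_0(x_1,x_2,x_3)$
equals $(1-q)\mu(x_2/x_1)$. So if $\delta$ is a scalar function and
$\delta\ph_0$ is regular at $(1,q,1)$, then $\delta$ is divisible there by
$1-x_3/x_1$. Since $\mu(q)=0$, the value of $\delta\ph_0$ is then zero.

\subsection{Intertwining operators}\label{inter}
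Put $f_k=\br{X_k/X_{k+1}}$ for $k\ge1$ and $f_0=\br{X_1^{-1}}_0$.
The elements $\Phi_k=T_k+f_k$ belong to the algebra obtained from $\Ha_n$ by
replacing $\A_n$ with its field of fractions. The defining relations give
$\Phi_k\,g=s_k(g)\,\Phi_k$ for all $g$ in that field. Let $\Phi_w$ be the
product of the $\Phi_k$ along a reduced decomposition of $w$.
Then $\Phi_w\,g=w(g)\,\Phi_w$. If the decomposition is $w=s_kw'$ then
\begin{equation}\label{rec}
\Phi_w=T_k\,\Phi_{w'}+\Phi_{w'}\,w'^{-1}(f_k).
\end{equation}
Therefore
\begin{equation}\label{top}
\Phi_w=T_w+\sum_{\ell(y)<\ell(w)}T_y\,g_y ,
\end{equation}
where the $g_y$ have as a common denominator the product of the denominators
of the $\ell(w)$ functions $w'^{-1}(f_k)$ met in the recursion.
The element $\Phi_w$ is independent of the decomposition. Otherwise, by
\eqref{tri}, a longest $y$ occurring in the difference of two such products
would act on $\A_n$ as $w$ does. If $ws_i=s_jw$ is longer than $w$, then
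$\Phi_w\Phi_i=\Phi_j\Phi_w$ and $w(f_i)=f_j$, so that
\begin{equation}\label{PT}
\Phi_w\,T_i=T_j\,\Phi_w .
\end{equation}

Let $N$ be a finite-dimensional $\Ha_{n-m}$-module. We define a family of
$\Ha_n$-modules $M(z)$ and an element $\om$ of the Weyl group.

In type $A$ write $\circ$ for induction from $\Ha_m\otimes\Ha_{n-m}$.
Let $Z_z$ be the one-dimensional $\Ha_m$-module with $T_k\mapsto q$ and
$X_k\mapsto zq^{k-1}$. Put $M(z)=Z_z\circ N$. Let $\om(k)=k+n-m$ for $k\le m$,
and $\om(k)=k-m$ for $k>m$.

In type $C$ we only take $m=1$. Let $M(z)$ be induced from the module $N$ over
$\Ha_{n-1}\otimes\kk[X_n^{\pm1}]$ on which $X_n$ acts as $z^{-1}$. Put
$\om=s_{n-1}\cdots s_1s_0s_1\cdots s_{n-1}$.

In both types the restriction of $M(z)$ to $\h_n$ is independent of $z$.
We call it $M$, and write its vectors as sums of terms $H\otimes v$ with
$H\in\h_n$ and $v\in N$. The operators $X_k$ on $M$ are Laurent polynomials
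in $z$. The common denominator in \eqref{top} for $w=\om$ is respectively
$$
\prod_{i\le m<j}(1-X_i/X_j)\qquad\text{or}\qquad
(1-X_n^{-2})\prod_{i<n}(1-X_iX_n^{-1})(1-X_i^{-1}X_n^{-1}).
$$
It is central in the subalgebra from which we induce, and it acts invertibly
on the inducing module over $\kk(z)$. So we can define a rational function
$$
\kappa(z):N\to M,\qquad \kappa(z)\,v=\Phi_\om\otimes v .
$$
By \eqref{PT} and the relation $\Phi_\om\,g=\om(g)\,\Phi_\om$, it is a
homomorphism of $\Ha_{n-m}$-modules $N\to M(z)$. The copy of $\Ha_m$ of
type $A$ in the last $m$ places acts on its image as on $Z_z$.

In particular, for $m=1$ we have $X_n\kappa(z)=z\,\kappa(z)$. If moreover
$v$ has weight $(a_1,\ldots,a_{n-1})$, then \eqref{rec} gives
\begin{equation}\label{kpsi}
\kappa(z)\,v=\psi_n(a_1,\ldots,a_{n-1},z)\otimes v .
\end{equation}
It follows by induction that in type $A$ we have
$\ph_0(x_1,\ldots,x_n)=\Phi_{w_0}\cdot1$ in $I_{(x_n,\ldots,x_1)}$, where
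$w_0$ is the longest element of the symmetric group $\Sy_n$.
So $\ph_0$ is the function used in \cite{GNP}; see Proposition 1.7 there.

\section{Proof of Theorem \ref{main}}

\subsection{Combinatorial preliminaries}
In this section $m=1$ and $N$ is an irreducible $\Ha_{n-1}$-module.
Let $Y$ be the operator $X_{n-1}$ on $N$, if $n\ge2$. The length $l$ of $\om$
is $n-1$ in type $A$, where $\om=s_{n-1}\cdots s_1$, and is $2n-1$ in type $C$.
Let $\om_i$ be the product of the last $i$ factors of $\om$. The elements
$\om_0,\ldots,\om_l$ are the shortest coset representatives, so that
$$
M=\bigoplus_{i=0}^l\,T_{\om_i}\otimes N .
$$
Let $M_i$ be the sum of the summands with indices at most $i$, and let
$M_{-1}=0$. Either $s_k\om_i$ equals $\om_{i\pm1}$, or it is $\om_i$ times a
simple reflection of the parabolic subgroup. Hence
\begin{equation}\label{deo}
T_k\,(T_{\om_i}\otimes N)\subset M_i
\quad\text{unless}\quad s_k\om_i=\om_{i+1}.
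\end{equation}
Let $\pi:M\to N$ take a vector to its component at $T_\om$.
Put $P=\ker\pi=M_{l-1}$. Put $P_0=0$ in type $A$, and $P_0=1\otimes N$ in
type $C$.

\begin{lemma}\label{filt}
{\bf(a)} The map $\pi:M(z)\to N$ is $\Ha_{n-1}$-linear, and $\pi X_n=z\pi$.
For any letter $a$ and any non-zero submodule $S\subset M(a)$ we have
$\pi(S)=N$.

\noindent{\bf(b)} The operator $X_n$ of $M(z)$ acts on $P_0$ as $z^{-1}$.
On $P/P_0$ it acts by $T_{\om_i}\otimes v\mapsto T_{\om_i}\otimes Yv$.
If $n=1$ then $P=P_0$.

\noindent{\bf(c)} We have $\pi\kappa(z)=1$. If $n\ge2$, the component of
$\kappa(z)v$ at $T_{\om_{l-1}}$ is $(1-q)\,Y(Y-z)^{-1}v$.

\noindent{\bf(d)} Let $L$ be an irreducible $\Ha_n$-module, and let $a$ be an
eigenvalue of $X_n$ on $L$. Then $L$ embeds into $M(a)$ for some
irreducible $N$.
\end{lemma}

\begin{proof}
(a) By \eqref{tri} the algebra $\A_n$ preserves $P$, and acts on $M/P$ as
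stated. A generator $T_k$ of $\h_{n-1}$ preserves $P$ by \eqref{deo}, and
$T_kT_\om=T_\om T_k^\sharp$. Now take a vector of $S$ in
$M_i\setminus M_{i-1}$ with $i<l$. If $s_k\om_i=\om_{i+1}$, then $T_k$ sends
this vector into $M_{i+1}\setminus M_i$. Repeating this we get $\pi(S)\neq0$,
whence $\pi(S)=N$.

(b) In type $A$ the element $X_n$ commutes with $T_{\om_i}$ for $i<l$.
In type $C$, for $0<i<l$ we have $T_{\om_i}=HT_{n-1}$ with $H\in\h_{n-1}$.
By \eqref{relA}, $X_nT_{n-1}=T_{n-1}X_{n-1}+(q-1)X_n$. Therefore
$$
X_n\,(T_{\om_i}\otimes v)=T_{\om_i}\otimes Yv+(q-1)z^{-1}\otimes Hv .
$$

(c) The first claim follows from \eqref{top}. For the second, apply
\eqref{rec} with $k=n-1$ and $w'=\om_{l-1}$. By \eqref{top} we have
$\Phi_{w'}\otimes v\equiv T_{w'}\otimes v$ modulo $M_{l-2}$.
By \eqref{deo}, $T_{n-1}$ preserves $M_{l-2}$. So the component in question is
$w'^{-1}(f_{n-1})\,v=\br{z/Y}\,v$.

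(d) The element $X_n$ is central in $B=\Ha_{n-1}\otimes\kk[X_n^{\pm1}]$.
Hence the $B$-module $L$ has an irreducible quotient $N$ on which $X_n=a$.
Then $L$ embeds into $\operatorname{Hom}_B(\Ha_n,N)$. By (a), the map $\pi$
gives an embedding of $M(a)$ into the same module. This embedding is bijective,
because both modules have dimension $(l+1)\dim N$.
\end{proof}

\subsection{The resolvent}
Fix a letter $a$ and put $t=z-a$. Let $d$ be the multiplicity of $a$ as a root
of the minimal polynomial of $Y$, with $d=0$ if $n=1$. Let $p$ be the order of
the pole of $\kappa(z)$ at $a$, and let $\kappa_0$ be the value of
$t^p\kappa(z)$ there. Lemma \ref{filt}(c) shows that
$$
p\ge d\qquad\text{and}\qquad\kappa_0\neq0 .
$$
The map $\kappa_0:N\to M(a)$ is $\Ha_{n-1}$-linear, hence injective, and
$X_n\kappa_0=a\kappa_0$.

If $a$ is self-dual, then by Frobenius reciprocity $M(a)$ has an endomorphism
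$K$ such that $K(1\otimes v)=\kappa_0v$. Fix a vector $v_0\in N$ of some weight
$(a_1,\ldots,a_{n-1})$, and write $\gamma(z)=\gamma_n(a_1,\ldots,a_{n-1},z)$.

\begin{lemma}\label{square}
If $a$ is self-dual, then $t^p\gamma(z)$ is regular at $a$. Its value $\nu$
there satisfies $K^2=\nu^2$.
\end{lemma}

\begin{proof}
Let $K(z)$ be the $\h_n$-endomorphism of $M$ such that
$K(z)(1\otimes v)=\kappa(z)v$. Abbreviate $\psi_n(a_1,\ldots,a_{n-1},z)$
to $\psi(z)$. By \eqref{kpsi} and \eqref{unit},
$$
K(z)K(z^{-1})(1\otimes v_0)=\psi(z^{-1})\,\psi(z)\otimes v_0
=\gamma(z)\,\gamma(z^{-1})\otimes v_0 .
$$
The vector $1\otimes v_0$ generates $M$ over $\h_n$, so
$K(z)K(z^{-1})=\gamma(z)\gamma(z^{-1})$. Since $a^2=1$, we have
$z^{-1}-a=-t+O(t^2)$. Hence $t^{2p}\gamma(z)\gamma(z^{-1})$ is regular at $a$,
with the value $(-1)^pK^2$. But $\gamma(z)$ and $\gamma(z^{-1})$ have the same
order at $a$. So $t^p\gamma(z)$ is regular, and that value is also
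$(-1)^p\nu^2$.
\end{proof}

The next proposition is the main step of the proof.

\begin{proposition}\label{socle}
{\bf(a)} If $a$ is not self-dual, then $p=d$, and $\h_n\kappa_0(N)$ is the only
irreducible submodule of $M(a)$.

\noindent{\bf(b)} If $a$ is self-dual and $p>d$, then $p=d+1$, the endomorphism
$K$ is a non-zero scalar, and $M(a)$ is irreducible.

\noindent{\bf(c)} If $a$ is self-dual and $p=d$, then $K$ is not a scalar, and
the irreducible submodules of $M(a)$ are exactly $\im(K+\nu)$ and $\im(K-\nu)$.
\end{proposition}

\begin{proof}
Let $X(z)$ be the operator $X_n$ of $M(z)$, and let $X=X(a)$. Put
$$
G(z)=t\,(z-X)^{-1}=\sum_i G_i\,t^{-i}.
$$
For $i\ge0$ the coefficient $G_i$ is $(X-a)^i$ times the projection onto the
generalized $a$-eigenspace of $X$. It is a polynomial in $X$, so it commutes
with $\Ha_{n-1}$ and preserves every submodule of $M(a)$.

Put $\eta=1$ if $a$ is self-dual, and $\eta=0$ otherwise.
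By Lemma \ref{filt}(a,b), the multiplicities of $a$ in the minimal polynomials
of $X$ on
$$
P/P_0,\qquad M/P_0,\qquad P,\qquad M
$$
are at most $d$, $d+1$, $d+\eta$, $d+1+\eta$ respectively. Therefore
$t^{d+\eta}G(z)$ is regular at $a$, and $G_{d+\eta}P=0$. Likewise $t^dG(z)$
is regular as an operator on $M/P_0$, and $G_dP\subset P_0$.

Consider the Laurent polynomial $D(z)=(X(z)-X)/t$. By the same lemma,
$$
\pi D(z)=\pi,\qquad D(z)P\subset P_0,\qquad D(z)|_{P_0}=-(az)^{-1}.
$$
Put $Jv=T_\om\otimes v$. The operator $D(a)J\pi-1$ takes values in $P$, so that
\begin{equation}\label{GD}
G_{d+\eta}\,D(a)J\pi=G_{d+\eta},\qquad
G_d\,D(a)J\pi\equiv G_d\pmod{P_0}.
\end{equation}
The equation $X(z)\kappa=z\kappa$ reads $(z-X)\kappa=tD\kappa$, that is
$\kappa=GD\kappa$. The difference $\kappa-J$ takes values in $P$, so
$D(\kappa-J)$ takes values in $P_0$. On $P_0$ the operator $G$ is a scalar.
We obtain
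\begin{equation}\label{key}
\kappa-\sigma\,D\,(\kappa-J)=G\,D\,J,
\end{equation}
where $\sigma=0$ in type $A$ and $\sigma=t/(z-a^{-1})$ in type $C$.
Below $S$ denotes an arbitrary non-zero submodule of $M(a)$. Recall that
$\pi(S)=N$.

(a) Here $\eta=0$ and $\sigma(a)=0$. Multiply \eqref{key} by $t^p$ and put
$z=a$. The left hand side becomes $\kappa_0\neq0$. The right hand side
would vanish if $p>d$. Hence $p=d$, and \eqref{GD} gives $G_d=\kappa_0\pi$.
Therefore $S\supset G_dS=\kappa_0(N)$. The space
$\h_n\kappa_0(N)=\h_n\kappa_0v_0$ is a submodule, because $\kappa_0v_0$ is a
weight vector. It is non-zero and lies in every $S$, which proves (a).

(b) Here $\eta=\sigma=1$. By \eqref{key} we have $\kappa\equiv GDJ$
modulo $P_0$. So $t^d\kappa$ is regular modulo $P_0$, and
$\kappa_0(N)\subset P_0$. Write $\iota v=1\otimes v$. By Schur's lemma
$\kappa_0=b\,\iota$ with $b\neq0$, so $K=b$. Multiply \eqref{key} by $t^p$ and
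put $z=a$. As $p\ge1$ and $D(a)\iota=-\iota$, the left hand side becomes
$2b\,\iota$. This is non-zero since $\operatorname{char}\kk\neq2$.
Hence $p=d+1$, and \eqref{GD} gives $G_{d+1}=2b\,\iota\pi$.
Thus $S$ contains $1\otimes N$, and $S=M(a)$.

(c) By Lemma \ref{filt}(c), the map $\kappa_0$ has a non-zero component at
$T_{\om_{l-1}}$ if $d>0$, and at $T_\om$ if $d=0$. In the first case $n\ge2$
and $l-1>0$. So $\kappa_0(N)\not\subset P_0$, and $K$ is not a scalar.
The sum $U=P_0+\kappa_0(N)$ is direct, and is equivalent to $N\oplus N$ as an
$\Ha_{n-1}$-module.

By \eqref{key} and \eqref{GD} we have $G_d\equiv\kappa_0\pi$ modulo $P_0$.
Hence $G_dS$ is an $\Ha_{n-1}$-submodule of $S\cap U$ not contained in $P_0$.
By Schur's lemma it contains $(\kappa_0+\beta\iota)(N)$ for some
$\beta\in\kk$. Then $S\supset\im(K+\beta)$. If $\beta\neq\pm\nu$, then
$K+\beta$ is invertible by Lemma \ref{square}, and $S=M(a)$.
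So every $S$ contains one of the two submodules $\im(K\pm\nu)$. Both are
non-zero. They coincide if $\nu=0$, and are complementary if $\nu\neq0$.
In either case (c) follows.
\end{proof}

\subsection{End of the proof}
We prove Theorem \ref{main} by induction on $n$. Suppose that $E_{n-1}\neq0$,
and take $N=\h_{n-1}E_{n-1}$, $v_0=E_{n-1}$ and $a=a_n$. Induction of modules
is exact and transitive. So $H\otimes v\mapsto Hv^\sharp$ embeds $M(a)$
into $I_\chi$. Since $\kappa_0$ is injective, \eqref{kpsi} shows that $p_n=p$.

If $a$ is not self-dual, then $E_n=\kappa_0v_0$ and $\h_nE_n=\h_n\kappa_0(N)$.
If $a$ is self-dual, then the function in \eqref{E} is regular by
Lemma \ref{square}, and
$$
E_n=(K+\ep_n\nu)(1\otimes v_0),\qquad \h_nE_n=\im(K+\ep_n\nu).
$$
In case (b) of Proposition \ref{socle} we have $K=\pm\nu\neq0$. One sign
then gives $M(a)$, and the other gives zero. In case (c) both signs give
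irreducible modules. In every case a non-zero $E_n$ has the stated weight.
This proves parts (a) and (b) of the theorem.

We have also shown that each irreducible submodule of $M(a)$ has the form
$\h_nE_n$. So part (c) follows from Lemma \ref{filt}(d) and the induction
hypothesis. Finally, the order of the pole of $\gamma(z)$ is $d+1$ in case (b)
of the proposition, where $\nu\neq0$. It is at most $d$ in case (c).
This gives part (d).
\qed

\subsection{Three corollaries}
The first corollary is a multiplicity one theorem for all eigenvalues.
In type $A$ it is known; see \cite{GV,Kl}.

\begin{corollary}\label{one}
In Lemma \ref{filt}(d) the module $N$ is unique up to equivalence, and the
embedding $L\to M(a)$ is unique up to a scalar. The multiplicity of $a$ in the
minimal polynomial of $X_n$ on $L$ is $p+1$.
\end{corollary}

\begin{proof}
We claim that $G_{p+1}=0$ and that $G_pL$ is equivalent to $N$. In cases (a)
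and (b) of Proposition \ref{socle} this follows from the bounds and the
formulas for $G_p$ obtained there. In case (c), multiplying \eqref{key} by
$t^{d+1}$ and using \eqref{GD} gives $G_{d+1}=0$. Further, $G_dL$ is a non-zero
submodule of $L\cap U$. It is not the whole of $U$, because $P_0$ generates
$M(a)$ and $L\neq M(a)$. This proves the claim.

So $N$ is the last non-zero image of the generalized $a$-eigenspace of $L$
under the powers of $X_n-a$. The embedding is unique up to a scalar because
$M(a)$ has only finitely many irreducible submodules.
\end{proof}

Next consider type $A$, with all letters in $q^{\mathbb Z}$ as in \cite{GNP}.
By a \textit{segment} we mean a sequence $(a,aq,\ldots,aq^{h-1})$ of any
length $h$.

\begin{corollary}\label{rule}
Start with the empty collection of segments. The exponents in \eqref{E} are
found by the following steps, performed for $k=1,\ldots,n$:
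\begin{enumerate}
\item[(1)] for each $h\ge1$, let $n_h$ be the number of segments of length at
least $h$ ending in $a_k$, minus the number of those ending in $a_k/q$;
\item[(2)] put $p_k=\max_h n_h$, and take the least $h$ with $n_h=p_k$;
\item[(3)] append $a_k$ to a segment of length $h-1$ ending in $a_k/q$, or add
the new segment $(a_k)$ if $h=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $\tilde f_aN=\h_n\kappa_0(N)$. This is a quotient of $N\circ Z_a$, so it
is the irreducible cosocle of that module \cite{GV}. By \cite[Section 14]{G},
the irreducible modules with eigenvalues in $q^{\mathbb Z}$, together with the
operators $\tilde f_a$, form the crystal $B(\infty)$ of type $A_{e-1}^{(1)}$,
or $A_\infty$ if $e=\infty$. By Corollary \ref{one}, applying $\tilde f_a$
raises the multiplicity $d$ by one. By Lemma \ref{filt}(d), any module with
$d>0$ is in the image of $\tilde f_a$. So $d$ is the greatest $i$ such that $N$
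lies in the image of $\tilde f_a^{\,i}$. By \cite[Theorem 4.1]{LTV}, the
crystal $B(\infty)$ is realized on multisegments so that $\tilde f_a$ is given
by step (3), and this greatest $i$ is $\max_h n_h$. See also
\cite[Section 2.3]{AJL}, and \cite{V} for $e=\infty$.
\end{proof}

Now take type $C$ with $q_0=1$, $u=0$ and $n\ge2$. Then $\Ha_n$ is
$\mathbb Z/2$-graded, with $T_0$ odd and the other generators even.
The even parts $\Ha'_n$ and $\h'_n$ of $\Ha_n$ and $\h_n$ are the affine and
the finite Hecke algebras of $SO_{2n}$. The module $I_\chi$ is the direct sum
of the $\Ha'_n$-modules $\h'_n$ and $\h'_nT_0$, each induced from a character
of $\A_n$.

\begin{corollary}\label{typeD}
Let $F$ be a non-zero homogeneous component of $E_n$ or of $T_0E_n$.
Then $F$ is a weight vector, and the $\Ha'_n$-module $\h'_nF$ is irreducible.
Every irreducible $\Ha'_n$-module arises in this way.
\end{corollary}

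\begin{proof}
The element $T_0$ normalizes $\A_n$, which is even. So $F$ is a weight vector.
Put $V=\h_nE_n$, and let $\theta$ be the automorphism changing the sign
of $T_0$. By Clifford theory, $V$ has length at most two over $\Ha'_n$, and is
irreducible over $\Ha'_n$ unless it is equivalent to its twist by $\theta$.
By Theorem \ref{main}(c), every irreducible $\Ha'_n$-module occurs in some $V$.

If $E_n$ is homogeneous, then $V=\h'_nE_n\oplus\h'_nT_0E_n$, and both summands
are irreducible. Otherwise take the least $k$ such that $E_k$ is not
homogeneous. The function $\psi_k$ is odd, since $\br x_0=0$. So at the $k$th
step the letter is self-dual, $\nu\neq0$, and $K$ is odd. Hence $\theta$
exchanges the modules $\im(K\pm\nu)$, which are not equivalent by
Corollary \ref{one}. The same corollary recovers $\h_kE_k$ from $V$ and
$a_{k+1},\ldots,a_n$, in a way that commutes with twisting by $\theta$.
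So $V$ is not equivalent to its twist, and is irreducible over $\Ha'_n$.
The projection of $I_\chi$ onto the summand containing $F$ maps $V$
onto $\h'_nF$.
\end{proof}

\section{Proof of Theorem \ref{rows}}

We return to type $A$, and use the notation of Subsection \ref{inter} for any
$m\le e$. Write $w_0$ as $\om$ times the longest element of
$\Sy_m\times\Sy_{n-m}$. This gives
\begin{equation}\label{fact}
\ph_0(x_1,\ldots,x_n)=\Psi(x_1,\ldots,x_n)\,
\ph_0(x_{n-m+1},\ldots,x_n)\,\ph_0(x_1,\ldots,x_{n-m})^{(m)}.
\end{equation}
Here $\Psi$ describes the action of $\Phi_\om$ on a vector of weight
$(x_{n-m+1},\ldots,x_n,x_1,\ldots,x_{n-m})$. It is a product of factors
$T_k+\br{x_j/x_i}$, one for each pair $i\le n-m<j$.

The element $\Sigma_m=\ph_0(z,zq,\ldots,zq^{m-1})$ is defined because $m\le e$.
It is independent of $z$, and is non-zero by \eqref{top}. For each $k<m$ there
is a reduced decomposition starting with $s_k$, so $\Sigma_m$ has the left
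factor $T_k+\br q=T_k+1$. Thus $T_k\Sigma_m=q\Sigma_m$, and $\Sigma_m$ spans a
copy of $Z_z$ in $I_{(zq^{m-1},\ldots,z)}$.

\subsection{Two rows}
Let $N$ be the one-dimensional module of a row $\rho$ of length $n-m$, and let
$\rho'=(a,\ldots,aq^{m-1})$. Then $\kappa(z)$ extends to a homomorphism
$$
R(z):N\circ Z_z\to Z_z\circ N .
$$
If $\rho=\rho'$, we regard it as an $\h_n$-endomorphism of $M$.

\begin{lemma}\label{two}
{\bf(a)} If $\rho$ does not overlap $\rho'$, then $R(z)$ is regular at $z=a$.

\noindent{\bf(b)} If $\rho=\rho'$ and $m<e$, then $R(z)$ has a simple pole at
$a$, with a scalar residue.

\noindent{\bf(c)} If $\rho=\rho'$ and $m=e$, then $R(z)$ is regular at $a$.
Its value is invertible and is not a scalar.
\end{lemma}

\begin{proof}
Suppose there is a pole. Let $\xi=\sum c_w\,T_w\otimes1$ be the leading
coefficient of $\kappa(z)1$, where $w$ runs over the shortest representatives
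of the cosets in $\Sy_n/(\Sy_m\times\Sy_{n-m})$. By \eqref{top} we have
$c_\om=0$. We view these $w$ as the shuffles of $\rho'$ and $\rho$, so that
the identity is $\rho'\rho$ and $\om$ is $\rho\rho'$. Take a longest $w$ with
$c_w\neq0$. The vector $\xi$ has weight $\rho\rho'$. So by \eqref{tri} the
shuffle $w$ spells the word $\rho\rho'$.

Suppose that in $w$ the letter at place $i$ comes from $\rho'$, and the next one
comes from $\rho$. Then $s_iw$ is a longer shuffle, and it occurs in $T_i\xi$ but
not in $\xi$. Since $T_i\xi=q\xi$ for $i\neq n-m$, we must have $i=n-m$.
Hence $w$ has the form $\rho_1\rho'_1\rho_2\rho'_2$, where $\rho=\rho_1\rho_2$
and $\rho'=\rho'_1\rho'_2$, and $\rho_1\rho'_1$ has length $n-m$.
Comparing with the word $\rho\rho'$ we get $\rho'_1=\rho_2$. This part is not
empty, as $w\neq\om$. So $\rho$ overlaps $\rho'$, which proves (a).

Now let $\rho=\rho'$. The letters of $\rho$ are distinct, so the above argument
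gives $\rho_2=\rho$ and $w=1$. Thus if $R(z)$ has a pole, its leading
coefficient is a scalar. Here $\om^{-1}=\om$, and \eqref{unit} gives
$$
R(ax)\,R(a/x)=\prod_{i,j=1}^m\mu(xq^{\,i-j}).
$$
At $x=1$ the denominators on the right vanish to total order $2m$.
The numerators vanish to total order $2m-2$ if $m<e$, and $2m$ if $m=e$.
If $R(z)$ has a pole of order $p\ge1$, the left hand side has a pole of order
exactly $2p$. This proves (b), and also the regularity and invertibility
in (c). In the latter case $R(a)$ is not a scalar by \eqref{top}.
\end{proof}

\subsection{Irreducibility}
The proof of the next proposition follows Lemma 3.1 and Theorem 3.2
of \cite{KKKO}.

\begin{proposition}\label{kkko}
Let $m<e$, and let $N$ be an irreducible $\Ha_{n-m}$-module. Let $\kappa_0$ be
the leading coefficient of $\kappa(z)$ at $z=a$. Then every non-zero submodule
$S$ of $U=Z_a\circ N$ contains $\kappa_0(N)$.
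\end{proposition}

\begin{proof}
Apply the construction of Subsection \ref{inter} to $U$ in place of $N$.
We get an $\Ha_n$-linear map $\kappa_U(z):U\to Z_z\circ U$, and it sends $S$
into $Z_z\circ S$. The permutation defining $\kappa_U$ first exchanges the two
initial blocks of length $m$, and then applies $\om$ to the last $n$ places.
The lengths of these two factors add up. Hence for $v\in N$
$$
\kappa_U(z)(1\otimes v)=(R(z)\circ1)\,(1\otimes\kappa(z)v),
$$
where $R(z)\circ1:Z_a\circ Z_z\circ N\to Z_z\circ Z_a\circ N$ is induced by the
map of Lemma \ref{two}(b).

Take a non-zero vector $s=\sum T_w\otimes v_w$ of $S$, where $w$ runs over the
shortest representatives for $\Sy_n/(\Sy_m\times\Sy_{n-m})$. Then
\begin{equation}\label{inS}
(R(z)\circ1)\sum_w T_w\otimes\kappa(z)v_w=\kappa_U(z)\,s\in Z_z\circ S .
\end{equation}
As $\h_{n+m}$-modules, both triple products equal $\bigoplus_yT_y\otimes U$,
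where $y$ runs over the shortest representatives for
$\Sy_{n+m}/(\Sy_m\times\Sy_n)$. The subspace
$Z_z\circ S=\bigoplus_yT_y\otimes S$ is independent of $z$. The residue of
$R(z)$ is a non-zero scalar, so \eqref{inS} implies that
$\sum_wT_w\otimes\kappa_0v_w$ lies in this subspace. Each $w$, regarded as an
element of $\Sy_{n+m}$, is one of the $y$. Hence $\kappa_0v_w\in S$ for
all $w$. So $\kappa_0^{-1}(S)$ is a non-zero submodule of $N$, and equals $N$.
\end{proof}

We now prove Theorem \ref{rows}(a) by induction on $r$. Let the last row of
$\la$ be $(a,\ldots,aq^{m-1})$, and let $\la'$ consist of the other rows.
Put $N=V_{\la'}$. The map $H\otimes v\mapsto H\,\Sigma_m\,v^{(m)}$ embeds
$Z_a\circ N$ into $I_\chi$. Restrict \eqref{fact} to $\mathcal F_\la$.
While $z=z_r$ remains a variable, the factor $\Psi$ is regular and invertible
at the values given to $z_1,\ldots,z_{r-1}$. So after the first $r-1$ steps in
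the definition of $E_\la$ we arrive at the function $\kappa(z)E_{\la'}$.
The map $\kappa_0$ is injective, hence $E_\la=\kappa_0E_{\la'}$. This vector has
the stated weight, and $V_\la=\h_n\kappa_0(N)$ is irreducible by
Proposition \ref{kkko}.

For two equal rows of length $e$, the same computation and Lemma \ref{two}(c)
give $V_\la=\im R(a)=Z_a\circ Z_a$. This module has the non-scalar endomorphism
$R(a)$, so it is reducible. This proves Theorem \ref{rows}(c).

\subsection{Ordered diagrams}
It remains to prove Theorem \ref{rows}(b). Let $Z^i$ be the one-dimensional
module of the $i$th row, with its first letter replaced by $z_i$. Using the
elements $\Sigma_m$, embed $Z^r\circ\cdots\circ Z^1$ into $\h_n$.
Factor $w_0$ into the permutation reversing the order of the blocks and the
longest elements of the blocks. We see that $\ph_0|_{\mathcal F_\la}$ is the
image of the standard generator under a homomorphism
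$$
Z^1\circ\cdots\circ Z^r\longrightarrow Z^r\circ\cdots\circ Z^1 .
$$
This homomorphism is the composition of the maps
$R_{ij}:Z^i\circ Z^j\to Z^j\circ Z^i$ for $i<j$. They are applied to adjacent
factors, in the order given by any reduced decomposition of the longest
element of $\Sy_r$. Each $R_{ij}$ depends only on $z_j/z_i$.

Equal rows overlap, so in an ordered diagram they form consecutive runs.
Choose a decomposition which begins by reversing each of these runs.
If $\la_i=\la_j$, then by Lemma \ref{two}(b) the map $(1-z_j/z_i)R_{ij}$ is
regular at our point, and its value is a non-zero scalar. The remaining
$R_{ij}$ are regular by Lemma \ref{two}(a). Hence
$(\delta_\la\ph_0)|_{\mathcal F_\la}$ is regular.

By \eqref{top}, each remaining $R_{ij}$ sends the generator to
$T_\tau\otimes1$ plus shorter terms, where $\tau$ exchanges two adjacent blocks.
The lengths of these permutations $\tau$ add up. Their product $y$ preserves the
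order within each block, so it is the shortest element of its coset. The value
of our function is therefore a non-zero multiple of $T_y\otimes1$ plus shorter
terms, and is not zero. A non-zero value of a regular function equals its
consecutive leading coefficient. Here that coefficient is $E_\la$ times the
consecutive leading coefficient of $\delta_\la$. This completes the proof of
Theorem \ref{rows}.
\qed

\end{document}
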